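\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\def\C{\mathbf{C}}
\def\D{\mathbf{D}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}
\def\UU{\mathcal{U}}
\def\WW{\mathcal{W}}
\def\ol{\overline}

\title{\bf A short proof that the hyperbolic components of polynomials
with a fixed critical point of maximal order are Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roesch proved that in the family $z^{d-1}(z+\frac{da}{d-1})$, $d\ge3$, every
bounded hyperbolic component is a Jordan domain; the cubic case goes back to
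Faught. We give a short proof for all degrees, starting from textbook facts.
An integration by parts, in a small disk of parameters, replaces the
quasiconformal comparison of puzzles with para-puzzles. A topological lemma
allows us to ignore countably many parameters, and this removes the
renormalizable case. The proof uses no parameter rays, no quasiconformal maps
and no copies of the Mandelbrot set. It does not quote Yoccoz' theorem or any
rigidity theorem.
\end{abstract}

\section*{Introduction}

Milnor~\cite{M2} proposed to explore cubic polynomials through the curves
$\mathcal S_p$ on which one critical point has period $p$. He conjectured that
their bounded hyperbolic components are Jordan domains. This article concerns
$\mathcal S_1$ and its analogue in each degree $d\ge3$, namely the family
$$f_a(z)=z^{d-1}\Bigl(z+\frac{da}{d-1}\Bigr),\qquad a\in\C .$$
The critical points are the fixed point $0$ and the free critical point $-a$,
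which is simple if $a\neq0$. We write $g_n(a)=f_a^n(-a)$, and we denote by
$B_a$ the immediate basin of $0$.

The \emph{connectedness locus} $\CC$ is the set of $a$ for which the sequence
$g_n(a)$ is bounded. A parameter of $\CC$ is \emph{hyperbolic} if $-a$ is
attracted by an attracting cycle. These parameters form an open set, whose
components are the \emph{hyperbolic components of $\CC$}. Among them are the
components of $\HH=\{a\mid g_n(a)\to0\}$. We also put
$\HH_0=\{a\mid -a\in B_a\}$.

\subsection*{The boundary of hyperbolic components}

We prove the following result. It is Theorem~1 of~\cite{R}, and it contains
Theorem~2 of that article.

\begin{thm}\label{t:main}
Let $d\ge3$ and let $\UU$ be a hyperbolic component of $\CC$. Then
$\partial\UU$ is a Jordan curve.
\end{thm}

A point of a compact set $E$ is \emph{regular} if it has arbitrarily small
open neighbourhoods in $E$ whose boundary in $E$ is finite. A parameter $a$ is
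\emph{exceptional} if $f_a$ has a parabolic cycle or if the orbit of $-a$ is
finite. There are only countably many exceptional parameters, and a continuum
with only countably many non-regular points is locally connected.
Theorem~\ref{t:main} will therefore follow from the next statement.

\begin{thm}\label{t:reg}
If $\UU$ is a hyperbolic component of $\CC$, every non-exceptional point of
$\partial\UU$ is a regular point of $\partial\UU$.
\end{thm}

Away from $\ol{\HH_0}$ this takes a few lines. The substantial case is the
following.

\begin{pro}\label{p:core}
Every non-exceptional point of $\partial\CC\cap\ol{\HH_0}$ is a regular point
of $\partial\CC$.
\end{pro}

\subsection*{Relation with earlier proofs}

The cubic case was treated in Faught's thesis~\cite{F}. For general $d$,
Roesch~\cite{R} parametrizes the components, studies the landing of parameter
rays, and builds graphs in the parameter plane which copy the dynamical ones.
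Yoccoz' theorem gives her a divergent series of moduli. She carries it to the
parameter plane by Shishikura's method, which rests on S\l odkowski's theorem.
Renormalizable parameters are then located in copies of the Mandelbrot set.
Para-puzzles are also the method of the recent work~\cite{QW} on the cosine
family. Wang~\cite{W} found a local proof in degree three, valid on every
$\mathcal S_p$. It avoids para-puzzles, but goes through a combinatorial
rigidity theorem based on the methods of Kahn--Lyubich and
Kozlovski--Shen--van Strien.

Here the passage to the parameter plane is made as follows. We compose one
fixed cut-off function with the polynomials $g_n$. Green's formula bounds the
Dirichlet integral of the result by the area which $g_n$ covers over a single
disk, and we are free to put that disk in the basin of infinity. There the
area is easy to estimate with the B\"ottcher coordinate. We never need to know
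the shape of a parameter piece, nor that $g_n$ is proper on it.

Several ideas are borrowed. Puzzles, the divergent series, and the plan of
transferring it to parameters are due to Branner--Hubbard and
Yoccoz~\cite{BH,H}. The graphs made of internal and external rays are those
of~\cite{F,R}. Our second child in Lemma~\ref{l:children} is a variant of the
favorite child of~\cite{KL,ALS}. Comparing the areas covered over two regions
is the principle of Ahlfors' covering theorems~\cite{A}. Capture components
are studied through holomorphic motions in~\cite{W,CWY}. That the remaining
components have semi-algebraic boundary was noted by Milnor (see the
introduction of~\cite{GWW}), and Lemma~\ref{l:top} is classical continuum
theory~\cite{Wh}. What appears to be new is the local estimate of
Section~\ref{s:para}, together with the reduction to non-exceptional
parameters. The further results of~\cite{R}, on rays, wakes and limbs, are not
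considered here.

\subsection*{Plan of the article}

Section~\ref{s:overview} lists the classical facts we use and draws their
first consequences. Section~\ref{s:puzzle} builds a puzzle for one map and
estimates the degrees of its critical pieces. Section~\ref{s:para} proves
Proposition~\ref{p:core}, and Section~\ref{s:lc} proves
Theorems~\ref{t:reg} and~\ref{t:main}.

\section{The dynamical plane and the parameter plane}\label{s:overview}

\subsection{Classical facts on the dynamics of $f_a$}

Let $K_a$ be the filled Julia set. The Green function
$G_a(z)=\lim d^{-n}\log^+|f_a^n(z)|$ is continuous in $(a,z)$ and vanishes
exactly for $z\in K_a$. We use the following facts.

\begin{enumerate}
\item[(A)] \emph{B\"ottcher coordinate at $\infty$} \cite{DH,M1}. There is a
conformal map $\phi_a$ from $\{G_a>G_a(-a)\}$ onto
$\{\log|\zeta|>G_a(-a)\}$, holomorphic in $(a,z)$, with
$\phi_a\circ f_a=\phi_a^d$ and $\log|\phi_a|=G_a$.

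\item[(B)] \emph{B\"ottcher coordinate at $0$} \cite[\S9]{M1}. If
$a\notin\HH_0$, there is a conformal map $\psi_a\colon\D\to B_a$ with
$f_a(\psi_a(\zeta))=\psi_a(\zeta^{d-1})$. It is determined by the choice of a
$(d-2)$-th root of $da/(d-1)$. For each $r<1$, its restriction to
$\{|\zeta|<r\}$ persists for all nearby parameters and depends
holomorphically on them.

\item[(C)] \emph{Rational rays} (\cite{DH}, \cite[\S18]{M1}; see also
\cite[\S3]{W}). Let $a_0\in\CC\setminus\HH_0$. The \emph{external} and
\emph{internal rays} are the images of radial lines by $\phi_{a_0}^{-1}$ and
$\psi_{a_0}$. A ray of rational angle lands, at a point which is eventually
mapped to a repelling or parabolic cycle. Suppose that the cycle is repelling
and that the orbit of the landing point contains no critical point. Then, for
$a$ near $a_0$, the ray of the same angle exists and lands at the continuation
of that point, and the closed ray, parametrized by the potential, moves
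continuously with $a$.

\item[(D)] \emph{Hyperbolic maps} (\cite[\S\S8,19]{M1}, \cite{MSS}). Every
attracting cycle attracts a critical point. If $a\in\CC$ is hyperbolic, then
$B_a$ is a Jordan domain, and the Julia set moves holomorphically near $a$.

\item[(E)] \emph{The $\lambda$-lemma} \cite{MSS}. A holomorphic motion of a set
over a disk extends to a holomorphic motion of its closure, continuous in the
two variables together.
\end{enumerate}

A compact subset of $\C$ is \emph{full} if its complement is connected. The
components of its interior are then simply connected. The next lemma will be
applied both to $K_a$ and to $\CC$.

\begin{lemma}\label{l:radii}
Let $U$ be a component of the interior of a full compact set $K$, and let
$\varphi\colon\D\to U$ be conformal. Then $\varphi$ cannot have the same
limit along two distinct radii.
\end{lemma}

\begin{proof}
Otherwise the images of the radii and their common limit $x$ form a Jordan
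curve in $K$. The inside of this curve lies in the interior of $K$, so it
misses $\partial U$. One of the two sectors of $\D$ is mapped to the inside.
Hence $\varphi$ tends to $x$ at every point of an arc of $\partial\D$, and is
constant by reflection.
\end{proof}

\subsection{Parameter plane}

\begin{lemma}\label{l:Phi}
The set $\CC$ is compact and full. There is an integer $\kappa$ such that the
function $\Phi(a)=\phi_a(g_1(a))$ takes each value at most $\kappa$ times on
$\C\setminus\CC$.
\end{lemma}

\begin{proof}
If $|z|\ge2+2|a|$, then $|f_a(z)|\ge\max(2|z|,|z|^d/4)$. So $z$ escapes and
$G_a(z)\ge\log(|z|/2)$. As $|g_1(a)|=|a|^d/(d-1)$, we get
$G_a(g_1(a))\to\infty$ when $a\to\infty$. The zero set $\CC$ of this function
is therefore compact. The polynomials $g_n$ are uniformly bounded on $\CC$,
so $\CC$ is full by the maximum principle. Finally
$\log|\Phi(a)|=G_a(g_1(a))$, so the holomorphic map
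$\Phi\colon\C\setminus\CC\to\C\setminus\ol\D$ is proper and has finite degree.
\end{proof}

\begin{lemma}\label{l:countable}
The set of exceptional parameters is countable.
\end{lemma}

\begin{proof}
Such a parameter is a root of some $g_n-g_m$ with $n>m$, or of the
discriminant of some $f_a^p(z)-z$. The first polynomial is not zero because
$\deg g_n=d^n$. The second does not vanish at $a=0$, where $f_0(z)=z^d$.
\end{proof}

\begin{lemma}\label{l:interior}
A hyperbolic component $\UU$ of $\CC$ is a component of the interior of
$\CC$. In particular $\UU$ is simply connected and $\partial\UU$ is a
continuum contained in $\partial\CC$.
\end{lemma}

\begin{proof}
Let $\WW$ be the component of the interior of $\CC$ which contains $\UU$. Near
a point of $\UU$, and for some $p$, the sequence $g_{np}(a)$ tends to an
attracting fixed point of $f_a^p$. By Vitali's theorem it converges on all of
$\WW$ to a holomorphic function $z(a)$, fixed by $f_a^p$. Let $\rho(a)$ be its
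multiplier. An orbit which tends to a repelling point falls on it, so
$|\rho(a)|>1$ is possible only at exceptional parameters. Hence $|\rho|\le1$
on $\WW$ by continuity, and $|\rho|<1$ by the maximum principle. Thus
$\WW=\UU$.
\end{proof}

\section{Graphs and puzzles}\label{s:puzzle}

In this section and the next we fix a non-exceptional parameter
$a_0\in\partial\CC\cap\ol{\HH_0}$. We drop the index $a_0$ from $f,K,B,G,\phi$
and $\psi$, and we put $c=-a_0$. The orbit of $c$ is infinite and lies in $K$.
It avoids $B$, since $a_0$ is not hyperbolic.

\subsection{Periodic points and rays}

The assumption $a_0\in\ol{\HH_0}$ is used only in the following lemma.

\begin{lemma}\label{l:periodic}
Every periodic point $z\ne0$ of $f$ is repelling, and exactly one periodic
external ray lands at $z$. If $f^p(z)=z$, this ray is fixed by $f^p$.
\end{lemma}

\begin{proof}
For $a\in\HH_0$ the disk $B_a$ contains all the finite critical points, so
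$f_a\colon B_a\to B_a$ has degree $d$ and $B_a$ is completely invariant. The
Julia set is then the Jordan curve $\partial B_a$, and distinct external rays
land at distinct points.

Now consider the $d^p-1$ external rays of $f$ which are fixed by $f^p$. They
land at fixed points of $f^p$, which are repelling since $f$ has no parabolic
cycle. If two of them landed together, by (C) they would do so for some
$a\in\HH_0$. So their landing points are distinct, and together with $0$ they
are all the $d^p$ fixed points of $f^p$. This holds for every $p$, which gives
the lemma.
\end{proof}

Let $\sigma(\theta)=(d-1)\theta$ on $\R/\Z$. For a periodic angle $\theta$,
let $\gamma(\theta)$ be the arc from $0$ to $\infty$ made of the closed
internal ray of angle $\theta$ and the periodic external ray with the same
landing point. Then
$$f(\gamma(\theta))=\gamma(\sigma\theta).$$
Since $c$ is not preperiodic, lifting defines $\gamma(\theta)$ for all
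rational $\theta$, with the same relation. By Lemma~\ref{l:radii} these arcs
are disjoint except at $0$ and $\infty$. By (C), each of them persists for $a$
near $a_0$.

\subsection{Choice of the graph}

For $j\ge0$ consider the annulus
$$X_j=\{G<d^{-j}\}\setminus\psi\bigl(\{|\zeta|\le e^{-1/(d-1)^j}\}\bigr).$$
Each $\gamma(\theta)$ crosses it once. If $I=(\theta,\theta')$ is an arc of
$\R/\Z$ with distinct rational ends, let $Q_j(I)$ be the component of
$X_j\setminus(\gamma(\theta)\cup\gamma(\theta'))$ which meets the internal
rays with angles in $I$. It is a Jordan domain, and disjoint arcs give disjoint
domains. A \emph{gap} of a finite subset of $\R/\Z$ is a component of its
complement.

Given a cycle $O$ of $\sigma$, of period at least $2$, and an integer
$k\ge1$, put
$$F=(\C\setminus X_0)\cup\bigcup_{\theta\in O}\gamma(\theta),
\qquad Y=\bigcup_I Q_k(I),$$
where $I$ runs over the gaps of $\sigma^{-k}(O)$ with no end in $O$. The set
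$F$ is closed and misses the orbit of $c$. By construction
\begin{equation}\label{e:FY}
f(F)\subset F,\qquad \ol Y\cap F=\emptyset,\qquad f^k(\partial Y)\subset F .
\end{equation}

\begin{lemma}\label{l:choice}
One can choose $O$ and $k$ so that $N=\{n\ge0\mid f^n(c)\in Y\}$ is infinite
and contains $0$.
\end{lemma}

\begin{proof}
Take three distinct cycles $O_1,O_2,O_3$, with corresponding sets
$Y_1,Y_2,Y_3$. The gaps left out in the definition of $Y_i$ lie within distance
$(d-1)^{-k}$ of $O_i$. For large $k$, gaps left out for different cycles are
therefore disjoint. A point of the orbit of $c$ lies in $X_k$ and on no arc
$\gamma(\theta)$, so it belongs to at least two of the $Y_i$. Hence at most one
$Y_i$ misses $c$, and at most one is visited only finitely often. One of the
three cycles remains.
\end{proof}

We fix such $O$ and $k$.

\begin{definition}
The \emph{pieces of depth $n$} are the components of $f^{-n}(\C\setminus F)$.
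We denote by $P_n$ the one which contains $c$, and by $\delta_n$ the degree of
$f^n$ on $P_n$.
\end{definition}

The pieces of depth $0$ are the domains $Q_0(I)$, with $I$ a gap of $O$. All
pieces are simply connected, by the maximum principle. If two pieces meet, the
deeper one is contained in the other. The map $f$ sends a piece of depth
$n+1$ properly onto a piece of depth $n$, with degree $2$ if the piece contains
$c$ and degree $1$ otherwise. Thus
\begin{equation}\label{e:delta}
\log_2\delta_n=\#\{\,0\le i<n\mid c\in f^i(P_n)\,\}.
\end{equation}
By~\eqref{e:FY}, a piece of depth $k$ which meets $Y$ lies in $Y$. So
$P_k\subset Y$, and
\begin{equation}\label{e:nest}
n\in N\iff f^n(P_{n+k})\subset Y\ \Longrightarrow\ \ol{P_{n+k}}\subset P_n .
\end{equation}
Since $N$ is infinite, $P_\infty=\bigcap P_n$ is a full continuum. It is
contained in $K$.

\subsection{Absence of renormalization}

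\begin{lemma}\label{l:nonren}
For every $p\ge1$ we have $f^p(c)\notin P_\infty$.
\end{lemma}

\begin{proof}
Suppose that $f^p(c)\in P_\infty$. Then $f^p(P_{j+p})=P_j$ for all $j$, and
$f^p(P_\infty)\subset P_\infty$. Passing to a multiple, we may assume $p\ge k$.
The degree of $f^p\colon P_{j+p}\to P_j$ does not increase with $j$, so it has
a constant value $\ell\ge2$ for all $j\ge n$, where we may take $n\in N$. Let
$h$ be the map $f^p\colon P_{n+p}\to P_n$. Then $h^{-1}(P_j)=P_{j+p}$ for
$j\ge n$, so $h^{-1}(P_\infty)=P_\infty$.

By~\eqref{e:nest} we have $\ol{P_{n+p}}\subset P_n$. Rouch\'e's theorem, applied
after mapping $P_n$ onto $\D$, shows that $h$ has $\ell$ fixed points counted
with multiplicity. They lie in $P_\infty$. By Lemma~\ref{l:periodic} they are
repelling, hence distinct, and each is the landing point of an external ray
fixed by $f^p$. We show that there is room for only $\ell-1$ such points.

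The map $h$ is proper of degree $\ell$ from the annulus
$A'=P_{n+p}\setminus P_\infty$ onto the annulus $A=P_n\setminus P_\infty$, so
it is a covering. Let $\pi\colon\D\to A$ be the universal covering and $T$ a
generator of its group. Then $h$ lifts to a conformal isomorphism
$\tilde h\colon\pi^{-1}(A')\to\D$ with $\tilde h\circ T=T^\ell\circ\tilde h$.
Parametrize the tail of one of our rays as $\eta\colon[0,\infty)\to A'$, with
$h(\eta(s+1))=\eta(s)$. A lift $\tilde\eta$ satisfies
$$\tilde\eta(s+1)=\tilde h^{-1}\circ T^m\,(\tilde\eta(s))$$
for some integer $m$ independent of $s$. Replacing $\tilde\eta$ by
$T\tilde\eta$ adds $\ell-1$ to $m$. So two of the $\ell$ tails, say $\eta_1$
and $\eta_2$, have lifts with the same $m$. By the Schwarz lemma for
$\tilde h^{-1}\circ T^m\colon\D\to\D$, the hyperbolic distance in $A$ from
$\eta_1(s)$ to $\eta_2(s)$ is bounded for $s=0,1,2,\dots$ Both sequences tend to
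points of $\partial A$, so they have the same limit. This is a contradiction.
\end{proof}

\subsection{Degrees of the critical pieces}

We say that $P_m$ is a \emph{child} of $P_n$ if $m>n$ and $f^{m-n}$ maps $P_m$
onto $P_n$ with degree $2$. In that case $\delta_m=2\delta_n$. A piece has at
most one parent, namely the first of its forward images which contains $c$.

\begin{lemma}\label{l:children}
If the orbit of $c$ visits $P_n$ infinitely often, then $P_n$ has at least two
children.
\end{lemma}

\begin{proof}
If $x\in P_n$ first returns to $P_n$ at time $i$, call the piece of depth $n+i$
containing $x$ a \emph{return domain}. It is mapped onto $P_n$ by $f^i$, and
its intermediate images miss $P_n$. All its points thus have the same return
time, so distinct return domains are disjoint. The return domain $W=P_{n+i}$
of $c$ is a first child.

For $j\ge0$, the piece $P_{n+(j+1)i}$ is the whole preimage of $P_{n+ji}$ under
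the degree two map $f^i\colon W\to P_n$. If all the points $f^{qi}(c)$ were in
$W$, they would by induction be in every $P_{n+ji}$, contrary to
Lemma~\ref{l:nonren}. So there is a least $q\ge1$ with $f^{qi}(c)\notin W$. This
point lies in another return domain $W'$, with return time $i'$ say.

The piece $P=P_{n+qi+i'}$ is mapped onto $W'$ by $f^{qi}$, and onto $P_n$ by
$f^{qi+i'}$. Suppose that $c\in f^j(P)$ with $0<j<qi+i'$. Then $f^j(c)\in P_n$,
so $j=ri$ with $1\le r\le q$. Hence $f^{(q-r)i}(c)\in W'$. But this point is in
$W$ by the choice of $q$. So there is no such $j$, and $P$ is a second child.
\end{proof}

\begin{proposition}\label{p:sum}
We have $\sum_{n\in N}1/\delta_n=\infty$.
\end{proposition}

\begin{proof}
If some $P_r$ contains no $f^i(c)$ with $i\ge1$, then $\delta_n\le2^{r+1}$ for
all $n$ by~\eqref{e:delta}, and we are done. Otherwise, by
Lemma~\ref{l:nonren}, the orbit of $c$ visits every $P_r$ infinitely often.
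Then $P_k$ has at least $2^j$ descendants $P_m$ in the $j$-th generation. Each
has $\delta_m=2^j\delta_k$. Each also satisfies $f^{m-k}(P_m)=P_k\subset Y$,
so $m-k\in N$. Summing over the generations gives
$$\sum_{n\in N}1/\delta_{n+k}=\infty .$$

Write $N=\{n_0<n_1<\cdots\}$. It remains to check that
$\delta_{n_{j+k}}\le4^k\,\delta_{n_j+k}$. Put $n=n_{j+k}$, so that
$n\ge n_j+k$, and consider the times $i<n$ with $c\in f^i(P_n)$.
\begin{itemize}
\item Those with $i<n_j+k$ are also counted in~\eqref{e:delta} for
$P_{n_j+k}$, which contains $P_n$.
\item Those with $n_j+k\le i\le n-k$ satisfy $f^i(P_n)\subset P_k\subset Y$.
They belong to $N$, so there are fewer than $k$ of them.
\item There are fewer than $k$ times with $i>n-k$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{c:data}
There are a component $V=Q_k(I)$ of $Y$ and a set $M$ of positive integers,
all congruent modulo $k$, such that
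$$f^n(c)\in V\ \text{ for } n\in M,\qquad\sum_{n\in M}1/\delta_n=\infty .$$
\end{corollary}

\begin{proof}
Split $N\setminus\{0\}$ into finitely many classes, according to the residue of
$n$ and the component of $Y$ containing $f^n(c)$. The series diverges on one of
them.
\end{proof}

We denote by $V'$ the piece of depth $0$ which contains $\ol V$.

\section{Pieces in the parameter plane}\label{s:para}

In this section $C$ denotes various constants independent of $n$. Integrals
over plane regions are taken with respect to area.

\subsection{Test functions and parameter pieces}

Fix an open disk $\Lambda$ with $\ol\Lambda\subset V'\cap\{G>1/d\}$.

\begin{lemma}\label{l:test}
There are smooth real functions $w$ and $u$, with compact support in $V'$, such
that $w=1$ near $\ol V$ and
\begin{equation}\label{e:test}
|\nabla w|^2\le\Delta u+C\,\mathbf 1_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
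Let $s>0$ be the Green function of $V'$ with pole at the centre of $\Lambda$.
Take $\epsilon>0$ with $s>2\epsilon$ on $\ol V$. Let $\alpha$ be a smooth
function on $\R$, equal to $0$ on $(-\infty,\epsilon]$ and to $1$ on
$[2\epsilon,\infty)$. Let $\beta$ vanish on $(-\infty,\epsilon]$ and satisfy
$\beta''=(\alpha')^2$. Put $w=\alpha\circ s$ and $u=\beta\circ s$. Away from the
pole $s$ is harmonic, so $\Delta u=\beta''(s)|\nabla s|^2=|\nabla w|^2$. It
remains to modify $u$ on a compact subset of $\Lambda$ to make it smooth at the
pole.
\end{proof}

For $a$ near $a_0$, define $F_a$, $V_a$ and $V'_a$ with the same angles and
potentials as $F$, $V$ and $V'$. Only finitely many rays and equipotentials are
involved, and they move continuously by (A), (B) and (C). We can therefore fix
an open disk $D$ centred at $a_0$, so small that for $a\in D$:
\begin{enumerate}
\item[(i)] $f_a(F_a)\subset F_a$, $\ f_a^k(\partial V_a)\subset F_a$, and the
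Jordan domain $V'_a$ is a component of $\C\setminus F_a$;
\item[(ii)] $w=1$ on $V_a$, and $V'_a$ contains $\Lambda$ and the supports of $w$
and $u$;
\item[(iii)] $G_a(-a)<1/d<G_a(z)$ for $z\in\Lambda$; moreover
$|\partial_a\phi_a(z)|$ and $1/|\phi_a'(z)|$ are bounded on $D\times\Lambda$.
\end{enumerate}

\begin{definition}
The \emph{parameter piece} $\Omega_n$ is the component containing $a_0$ of the
open set $\{a\in D\mid g_n(a)\notin F_a\}$.
\end{definition}

These sets decrease with $n$, and $g_n(a)\in F_a$ for
$a\in\partial\Omega_n\cap D$. For the moment they may all reach $\partial D$.
By (i), $g_n(a)$ avoids $\partial V'_a$ on $\Omega_n$, and it avoids
$\partial V_a$ on $\Omega_{n+k}$. By connectedness we get, for $n\in M$,
\begin{equation}\label{e:inV}
g_n(a)\in V'_a\ \text{ on }\Omega_n,\qquad g_n(a)\in V_a\ \text{ on }\Omega_{n+k}.
\end{equation}

\subsection{The area covered over $\Lambda$}

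For $n\in M$ put $E_n=\{a\in\Omega_n\mid g_n(a)\in\Lambda\}$. This open set
lies outside $\CC$. On it we define
$$\zeta_n(a)=\phi_a(g_n(a))=\Phi(a)^{d^{n-1}} .$$

\begin{lemma}\label{l:count}
The function $\zeta_n$ takes each value at most $\kappa\delta_n$ times on $E_n$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a value of $\zeta_n$. Then $1/d<\log|\zeta|<1$, and the argument
of $\zeta$ is not the angle of an external ray of $F$. So $\phi_a^{-1}(\zeta)$
avoids $F_a$ for all $a\in D$, and hence stays in $V'_a$.

For $a\in\Omega_n$ we have $G_a(g_n(a))<1$, that is $G_a(-a)<d^{-n}$. Every root
$\omega$ of $\omega^{d^{n-1}}=\zeta$ has $\log|\omega|>d^{-n}$. By (A), the
points $x_\omega(a)=\phi_a^{-1}(\omega)$ are therefore defined, distinct and
continuous on the whole of $\Omega_n$. They lie in $f_a^{-(n-1)}(V'_a)$, and so
does the critical value $g_1(a)$. Let $\Xi(a)$ be the set of those $\omega$ for
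which $x_\omega(a)$ and $g_1(a)$ are in the same component of this preimage.

We claim that $\Xi(a)$ is constant on $\Omega_n$. The critical values of
$f_a^{n-1}$ are among $0,g_1(a),\dots,g_{n-1}(a)$. None of them is on
$\partial V'_a$, because $F_a$ is invariant and $g_n(a)\notin F_a$. So
$f_a^{-(n-1)}(\partial V'_a)$ consists of disjoint Jordan curves which, locally
in $a$, move continuously. Their insides are the components of
$f_a^{-(n-1)}(V'_a)$. The points $x_\omega(a)$ and $g_1(a)$ never meet these
curves, and the claim follows.

For $a=a_0$, the component containing the critical value is $f(P_n)$, on which
$f^{n-1}$ has degree $\delta_n/2$. So $\Xi$ has at most $\delta_n$ elements.
Finally, if $a\in E_n$ and $\zeta_n(a)=\zeta$, then $\omega=\Phi(a)$ is one of
the roots and $x_\omega(a)=g_1(a)$. Thus $\Phi(a)\in\Xi$, and
Lemma~\ref{l:Phi} concludes the proof.
\end{proof}

\begin{corollary}\label{c:area}
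For $n\in M$ we have $\int_{E_n}|g_n'|^2\le C\delta_n$.
\end{corollary}

\begin{proof}
Since $|\zeta_n|<e$, Lemma~\ref{l:count} gives
$\int_{E_n}|\zeta_n'|^2\le\pi e^2\kappa\delta_n$. By the chain rule,
$\zeta_n'=(\partial_a\phi_a)(g_n)+\phi_a'(g_n)\,g_n'$. So (iii) gives
$|g_n'|^2\le C(1+|\zeta_n'|^2)$ on $E_n$.
\end{proof}

\subsection{Shrinking of the parameter pieces}

Let $D'$ be any open disk centred at $a_0$ with $\ol{D'}\subset D$, and let $r$
be its radius. Constants may now depend on $D'$. For $n\in M$, define
$w_n=w\circ g_n$ and $u_n=u\circ g_n$ on $\Omega_n$, and $w_n=u_n=0$ on
$D\setminus\Omega_n$. These functions are smooth on $D$. Indeed, at a point $a$
of $\partial\Omega_n\cap D$ the value $g_n(a)$ is in $F_a$, hence outside the
supports of $w$ and $u$, so both functions vanish near $a$. By~\eqref{e:inV}
and (ii), $w_n=1$ on $\Omega_{n+k}$.

\begin{lemma}\label{l:energy}
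For $n\in M$ we have $\int_{D'}|\nabla w_n|^2\le C\delta_n$.
\end{lemma}

\begin{proof}
As $g_n$ is holomorphic, \eqref{e:test} gives
$|\nabla w_n|^2\le\Delta u_n+C\,\mathbf 1_{E_n}|g_n'|^2$ on $D$. Let $\xi$ be a
smooth function with compact support in $D$, with $0\le\xi\le1$ and $\xi=1$ on
$D'$. Multiply by $\xi$ and integrate by parts:
$$\int_{D'}|\nabla w_n|^2\le\int_D u_n\,\Delta\xi+C\int_{E_n}|g_n'|^2 .$$
The first term is bounded because $|u_n|\le\sup|u|$. The second is at most
$C\delta_n$ by Corollary~\ref{c:area}.
\end{proof}

\begin{lemma}\label{l:shrink}
Some $\Omega_n$ is contained in $D'$.
\end{lemma}

\begin{proof}
Suppose not. Then every $\Omega_n$ meets every circle
$\Gamma_t=\{|a-a_0|=t\}$ with $0<t<r$. Since $a_0\in\partial\CC$, there is a
closed disk $D_*\subset D'\setminus\CC$. For large $n$ we have $G_a(g_n(a))\ge1$
on $D_*$, so $D_*\cap\Omega_n=\emptyset$. Let $M'$ be a finite non-empty set of
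such $n$ in $M$, and put
$$H=\sum_{n\in M'}\frac{w_n}{\delta_n},\qquad S=\sum_{n\in M'}\frac1{\delta_n}.$$
The gradient of $w_n$ vanishes outside $\Omega_n\setminus\Omega_{n+k}$, and these
sets are disjoint for $n\in M$. By Lemma~\ref{l:energy},
$$\int_{D'}|\nabla H|^2\le\sum_{n\in M'}\frac{C\delta_n}{\delta_n^2}=CS .$$

On the other hand, $H=0$ on $D_*$, and $H=S$ on $\Omega_m$ for large $m$. So if
$\Gamma_t$ meets $D_*$, then $\int_{\Gamma_t}|\nabla H|\,|da|\ge S$, and
$\int_{\Gamma_t}|\nabla H|^2\,|da|\ge S^2/(2\pi r)$ by the Cauchy--Schwarz
inequality. These radii $t$ fill an interval of length $L>0$. Hence
$LS^2/(2\pi r)\le CS$, which bounds $S$ independently of $M'$. This contradicts
Corollary~\ref{c:data}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:core}]
By Lemma~\ref{l:shrink}, the sets $\Omega_n$ form a basis of neighbourhoods of
$a_0$. Take $n$ so large that $\ol{\Omega_n}\subset D$, and let
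$a\in\partial\Omega_n\cap\partial\CC$. Then $g_n(a)$ is in $F_a$, and it is
attracted neither by $0$ nor by $\infty$. The only such points of $F_a$ are the
landing points of its rays. So $g_{n+p}(a)=g_n(a)$, where $p$ is the period of
$O$. This equation has finitely many solutions.
\end{proof}

\section{Local connectivity}\label{s:lc}

\subsection{Regular points of $\partial\UU$}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $a_0\in\partial\UU$ be non-exceptional. The component $\UU$ is either
contained in $\HH$ or disjoint from it. We distinguish three cases.

\smallskip
\emph{1. The point $a_0$ is in $\ol{\HH_0}$.} Since
$\partial\UU\subset\partial\CC$, Proposition~\ref{p:core} applies.

\smallskip
\emph{2. We have $\UU\subset\HH$ and $a_0\notin\ol{\HH_0}$.} Over $\UU$ the Julia
set moves holomorphically and meets neither $0$ nor $g_n(a)$. So the condition
$g_n(a)\in B_a$ does not depend on $a\in\UU$. Fix an $n$ for which it holds.

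Let $D$ be a disk centred at $a_0$ and disjoint from $\HH_0$, and pick
$a_1\in D\cap\UU$. By (B), the maps $\psi_a\circ\psi_{a_1}^{-1}$ form a
holomorphic motion of $B_{a_1}$ over $D$. By (D) and (E), each $\psi_a$ extends
to a homeomorphism $\ol\D\to\ol{B_a}$, and $\psi_a(\zeta)$ is continuous in
$(a,\zeta)$ and holomorphic in $a$. For $a\in\partial\UU\cap D$, the point
$g_n(a)$ is in $\ol{B_a}$ by continuity. It is not in $B_a$, since $a$ is not
hyperbolic. We obtain a continuous map
$$\chi\colon\partial\UU\cap D\to\partial\D,\qquad\chi(a)=\psi_a^{-1}(g_n(a)).$$
The fibre over $\zeta$ consists of zeros of the holomorphic function
$g_n(a)-\psi_a(\zeta)$, which does not vanish at $a_1$. So each fibre is finite
on compact subsets of $D$.

Take a small $r>0$ such that $\chi$ omits the value $\chi(a_0)$ on the compact
set $\partial\UU\cap\{|a-a_0|=r\}$. On that set $\chi$ then omits the closure of
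some open arc $I\ni\chi(a_0)$. The set $\chi^{-1}(I)\cap\{|a-a_0|<r\}$ is an open
neighbourhood of $a_0$ in $\partial\UU$. Its boundary lies in the fibres over
the two ends of $I$, so it is finite.

\smallskip
\emph{3. The component $\UU$ is disjoint from $\HH$.} On $\UU$ there is an
attracting cycle other than $\{0\}$, of constant period $p$. Let
$\rho_1(a),\dots,\rho_{d^p}(a)$ be the multipliers of the fixed points of
$f_a^p$, listed with multiplicity. By the theorem on symmetric functions,
$$\Pi(a)=\prod_{i,j}\bigl(\rho_i(a)\,\ol{\rho_j(a)}-1\bigr)$$
is a polynomial in $a$ and $\bar a$. It is not zero, since each $\rho_i(0)$ is
$0$ or $d^p$.

Let $a\in\partial\UU$. A limit of the attracting points is a fixed point of
$f_a^p$ with multiplier of modulus at most $1$. This limit is not $0$, because
$0$ is a simple fixed point. It is not attracting, because its cycle would then
attract $-a$. So its multiplier has modulus $1$, and $\Pi(a)=0$. A non-zero
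polynomial in two real variables vanishes identically on only finitely many
circles, and it has finitely many zeros on any other circle. Thus all small
circles centred at $a_0$ meet $\partial\UU$ in a finite set.
\end{proof}

\subsection{From regular points to Jordan curves}

\begin{lemma}\label{l:top}
Let $E\subset\C$ be a continuum in which all but countably many points are
regular. Then $E$ is locally connected.
\end{lemma}

\begin{proof}
Otherwise there are a point $x\in E$ and a closed disk $Q$ centred at $x$ such
that the component of $x$ in $E\cap Q$ is not a neighbourhood of $x$ in $E$.
Components are closed, so we can find points $x_j\to x$ in pairwise distinct
components $L_j$ of $E\cap Q$. Since $E$ is a continuum, each $L_j$ meets
$\partial Q$. After passing to a subsequence, $L_j$ tends in the Hausdorff metric
to a continuum joining $x$ to $\partial Q$. This limit has uncountably many
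points in the interior of $Q$, so one of them, say $y$, is regular. Let $Z$ be
an open neighbourhood of $y$ in $E$, with finite boundary and disjoint from
$\partial Q$. For large $j$, the connected set $L_j$ meets both $Z$ and its
complement, hence the boundary of $Z$. This is impossible, as the $L_j$ are
disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:interior}, $\UU$ is a component of the interior of the full
compact set $\CC$, and $\partial\UU$ is a continuum. It is locally connected by
Theorem~\ref{t:reg} and Lemmas~\ref{l:countable} and~\ref{l:top}. By
Carath\'eodory's theorem, a conformal map $\D\to\UU$ extends continuously to
$\ol\D$ and sends $\partial\D$ onto $\partial\UU$. The extension is injective on
$\partial\D$ by Lemma~\ref{l:radii}. So $\partial\UU$ is a Jordan curve.
\end{proof}

\end{document}
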